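\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\al}{\bm\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Dirac--Fock--Breit equations]{Existence and Multiplicity of Solutions
of the Dirac--Fock--Breit Equations for All Atoms of the Periodic Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

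\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the Dirac--Fock--Breit equations, the relativistic Hartree--Fock model in
which the magnetic and retardation forces between electrons are treated
self-consistently. We work at the physical value of the fine structure constant,
with any neutral atom or positive ion having a point nucleus of charge $Z\le118$.
First, we obtain infinitely many Slater determinant solutions whose orbital
energies lie strictly between zero and the rest energy. Second, we obtain a
self-consistent density matrix obeying the Aufbau principle. Similar results hold
for molecules and extended nuclei. The proofs rest on the fact that the
Coulomb--Breit interaction, although indefinite, is nonnegative on every Slater
determinant.

\section{Introduction}

This paper is concerned with the stationary states of $N$ relativistic electrons
which interact through the Coulomb and Breit potentials, in the mean-field
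approximation. The problem is to find spinors $u_1,\dots,u_N:\R^3\to\C^4$ and
numbers $\eps_1,\dots,\eps_N$ such that
\begin{equation}\label{DFB}
\begin{cases}
F_\gamma u_k=\eps_ku_k,\qquad F_\gamma:=\D-\alpha\Phi+\alpha W_\gamma,\\[1mm]
\ip{u_k}{u_l}=\delta_{kl},\qquad \gamma=\sum_{k=1}^N|u_k\rangle\langle u_k|.
\end{cases}
\end{equation}
We use units with $\hbar=m=c=1$, and $\alpha\approx1/137.036$ is the fine structure
constant. The nuclear potential is $\Phi=\mathfrak n*|x|^{-1}$, where $\mathfrak n$
is a positive measure of mass $Z$. With $p=-i\nabla$ and the Pauli matrices
$\sigma_j$,
\[
\D=\al\cdot p+\beta,\qquad
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

The Coulomb--Breit interaction \cite{Breit} of two electrons at relative position
$z$ is the following matrix on $\C^4\otimes\C^4$:
\[
w(z)=\frac1{|z|}\Big(1-\sum_{i,j=1}^3M_{ij}(z)\,\alpha_i\otimes\alpha_j\Big),
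\qquad M_{ij}(z)=\frac12\Big(\delta_{ij}+\frac{z_iz_j}{|z|^2}\Big).
\]
Let $\rho_\gamma(x)=\tr_{\C^4}\gamma(x,x)$ be the density and
$\bm j_\gamma(x)=\tr_{\C^4}\al\gamma(x,x)$ the current. The mean field produced by
$w$ is
\begin{equation}\label{W}
W_\gamma=V_\gamma-\al\cdot A_\gamma-K_\gamma+L_\gamma,\qquad
V_\gamma=\rho_\gamma*\frac1{|x|},\qquad A_\gamma=\frac{M}{|x|}*\bm j_\gamma,
\end{equation}
where the exchange operators have the kernels
\[
K_\gamma(x,y)=\frac{\gamma(x,y)}{|x-y|},\qquad
L_\gamma(x,y)=\sum_{i,j}\frac{M_{ij}(x-y)}{|x-y|}\,\alpha_i\gamma(x,y)\alpha_j .
\]
Solutions of \eqref{DFB} are the critical points of the energy
\[
\mathcal E(\gamma)=\tr\big((\D-\alpha\Phi)\gamma\big)+\frac\alpha2\tr(W_\gamma\gamma)
\]
on the set of projectors of rank $N$. Dropping $A_\gamma$ and $L_\gamma$ gives the
Dirac--Fock equations.

For a long time the Breit term was used only as a first-order perturbation, as
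recommended in \cite{BS}. Quiney, Grant and Wilson \cite{QGW} found numerically that
it can be included in the self-consistent iteration without variational failure.
System \eqref{DFB} has since become a standard model for heavy elements; see
\cite{Grant,IQM,RH}.

The mathematical theory has been developed for the Coulomb interaction. For the
nonrelativistic Hartree--Fock equations, Lieb and Simon \cite{LS} found a minimizer
and Lions \cite{Lions} found infinitely many solutions. For the Dirac--Fock
equations with $N\le Z\le124$, Esteban and S\'er\'e \cite{ES1} obtained infinitely
many solutions when $N\le41$, and Paturel \cite{Paturel} removed this last
restriction. Ground states were constructed in perturbative regimes in
\cite{ES2,HS}, and by S\'er\'e \cite{Sere} at the physical value of $\alpha$, in a
range containing the neutral atoms with $Z\le22$. Magnetic forces appear in the
work of Coti Zelati and Nolasco \cite{CN}, who treat one electron coupled to its own
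field. It is remarked in \cite{Sere} that their construction seems hard to extend to
several electrons. We know of no existence theorem for \eqref{DFB} with $N\ge2$, for
any $\alpha>0$.

The energy $\mathcal E$ is strongly indefinite, and one needs a spectral gap of
$F_\gamma$ around zero to tell electronic states from the negative continuum. In
the Coulomb theory the gap comes from the bounds
$0\le V_\gamma-K_\gamma\le V_\gamma$. For \eqref{W} there is an obstacle on each
side. The eigenvalues of $|z|w(z)$ range from $-1$ to $3$, so the interaction is not
pointwise repulsive. Moreover, the evident upper bound $3V_\gamma$ is far too large
for a heavy atom.

Throughout the paper we assume $0<\alpha\le1/137$ and $1\le N\le Z\le124$. Our first
result covers every known element.

\begin{theorem}\label{thm:1}
Let $\mathfrak n=Z\delta_0$ and $N\le Z\le118$. Then \eqref{DFB} has a sequence of
solutions $(u_k^\ell,\eps_k^\ell)_{k\le N}$, $\ell\ge0$, with
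$u_k^\ell\in H^1(\R^3,\C^4)$ and
\begin{equation}\label{levels}
0<\eps_k^\ell<1,\qquad \lim_{\ell\to\infty}\max_k\eps_k^\ell=1 .
\end{equation}
The parity and the angular momentum about the $x_3$-axis of each orbital can be
prescribed arbitrarily.
\end{theorem}

In computations the ground state is sought by occupying the lowest positive levels
of $F_\gamma$. This is the Aufbau principle. In the Coulomb theory it is also the
Euler--Lagrange equation of S\'er\'e's ground state \cite{FLT,Sere}. Set
\[
\Gamma_N=\{\gamma:\ 0\le\gamma\le1,\ \tr\gamma\le N,\ \tr|p|\gamma<\infty\}.
\]

\begin{theorem}\label{thm:2}
Under the assumptions of Theorem \ref{thm:1}, there are $\gamma\in\Gamma_N$ and
$\mu\in(0,1]$ such that
\begin{equation}\label{aufbau}
\one_{(0,\mu)}(F_\gamma)\le\gamma\le\one_{(0,\mu]}(F_\gamma),\qquad\tr\gamma=N,
\end{equation}
with $\mu<1$ if $N<Z$.
\end{theorem}

\begin{theorem}\label{thm:3}
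Let $\mathfrak n$ be arbitrary and $N\le Z\le124$. If $N\le56$, or if $N$ is even
and $N\le108$, then \eqref{DFB} has a sequence of solutions in $H^{1/2}(\R^3,\C^4)$
satisfying \eqref{levels}. If $N\le109$, the conclusion of Theorem \ref{thm:2}
holds.
\end{theorem}

\begin{remark}
In \eqref{aufbau}, $F_\gamma$ is self-adjoint on
$\{u\in H^{1/2}:F_\gamma u\in L^2\}$; see Proposition \ref{prop:gap}. As in
\cite{Sere}, the top level $\mu$ may be fractionally occupied. We do not prove that
any of our solutions minimizes the energy among electronic states.
\end{remark}

The central step of the proofs is a gap estimate that is uniform in $\gamma$. We
write $w$ as an average, over all planes in $\R^3$, of interactions between two
particles lying in the same plane. Each of these is nonnegative on Slater
determinants, and so $W_\gamma\ge0$. This is a variant, adapted to the Breit tensor,
of the decomposition of $|z|^{-1}$ into balls by Fefferman and de la Llave
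\cite{FdL}. For the upper bound in the atomic case we use states with even density
and azimuthal current. A two-center Kato inequality shows that the nucleus cancels
a fixed part of $V_\gamma$, and this leaves room for the magnetic terms.

We then apply Morse theory on finite-dimensional Grassmannians, inside a region
which the gap makes invariant under the gradient flow. Replacing the concavity
argument of \cite{ES1} by a topological one is an idea of Paturel \cite{Paturel}.
The use of Morse indices and dilated test functions to keep the multipliers below
the continuum goes back to Lions \cite{Lions}, and to \cite{ES1} for Dirac
operators.

Section 2 collects known inequalities and defines the symmetry classes. Section 3
proves the positivity of $W_\gamma$ and the gap estimate. Section 4 constructs the
Slater determinant solutions, and Section 5 solves \eqref{aufbau}. The appendix
estimates the vector potential of a circular current.

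\section{Preliminary results}

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\mathfrak S_q$
for the Schatten classes. Scalar products are antilinear in the first argument. Let
$Y=H^{1/2}(\R^3,\C^4)$, with $\|u\|_Y^2=\ip u{(1+|p|)u}$. Operators such as
$F_\gamma$ are viewed as maps $Y\to Y^*$. We put
\[
\Theta_0=\frac{\al\cdot p}{|p|},\qquad\Lambda^\pm=\frac{1\pm\Theta_0}2,\qquad
\kappa=\frac\pi4+\frac1\pi<1.10371,\qquad S=(2\pi^2)^{1/3}.
\]
The involutions $\Theta_0$ and $\beta$ anticommute.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\big\||x|^{-1/2}|p|^{-1}|x|^{-1/2}\big\|\le\pi/2$ and
$\big\||x|^{-1/2}(\al\cdot p)^{-1}|x|^{-1/2}\big\|\le1$.
\item If $u\in\Lambda^+Y$ or $u\in\Lambda^-Y$, then
$\ip u{|x-y|^{-1}u}\le\kappa\ip u{|p|u}$ for every $y\in\R^3$.
\item $\|u\|_3^2\le S^{-1}\ip u{|p|u}$ and
$\iint f(x)f(y)|x-y|^{-2}\,dx\,dy\le2\pi^2S^{-1}\|f\|_{3/2}^2$.
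\end{enumerate}
\end{lemma}

The bounds in (i) are Kato's \cite{KatoBook,Kato}. The second one also follows from
the inequality $\int|u|^2/|x|\le\int|x|\,|\al\cdot\nabla u|^2$ of \cite{DELV}. For
$\Lambda^+$, part (ii) is the zero mass limit of the inequality of Evans, Perry and
Siedentop \cite{EPS} and Tix \cite{Tix}. Conjugation by $\beta$ gives it for
$\Lambda^-$. Part (iii) consists of the sharp Sobolev and
Hardy--Littlewood--Sobolev inequalities \cite[Theorems 8.4 and 4.3]{LL}.

Let $f\wedge g=(f\otimes g-g\otimes f)/\sqrt2$. Since $w$ commutes with the exchange
of the particles,
\begin{align*}
[f_1,f_2|f_3,f_4]&:=\ip{f_1\wedge f_2}{w\,f_3\wedge f_4}\\
&=\iint\big\langle f_1(x)\otimes f_2(y),\,w(x-y)
\big(f_3(x)\otimes f_4(y)-f_4(x)\otimes f_3(y)\big)\big\rangle\,dx\,dy .
\end{align*}
The map $\sigma\mapsto W_\sigma$ is linear, and $\ip f{W_\sigma g}=[f,v|g,u]$ for
$\sigma=|u\rangle\langle v|$. Set
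$I(f,g)=\iint|f(x)|^2|g(y)|^2|x-y|^{-1}dx\,dy$. From $|w(z)|\le3/|z|$ and the
inequalities of Cauchy--Schwarz and Hardy we get
\begin{align}
|[f_1,f_2|f_3,f_4]|&\le6\,I(f_1,f_2)^{1/2}I(f_3,f_4)^{1/2},\label{br1}\\
|[f_1,f_2|f_3,f_4]|&\le12\,\|\nabla f_1\|\,\|f_2\|\,\|f_3\|\,\|f_4\|.\label{br2}
\end{align}
By symmetry, the gradient in \eqref{br2} may be placed on any of the four
functions.

\begin{lemma}\label{lem:W}
For $\sigma\in\mathfrak S_1$ and $\gamma\in\Gamma_N$,
\[
|\ip f{W_\sigma f}|\le C\|\sigma\|_{\mathfrak S_1}\ip f{|p|f},\qquad
\|W_\sigma f\|\le C\|\sigma\|_{\mathfrak S_1}\|\nabla f\|,\qquad
\|W_\gamma\|\le C\tr|p|\gamma .
\]
Let $\gamma_n\in\Gamma_N$ with $\sup_n\tr|p|\gamma_n<\infty$, and let $\chi_R$ be the
indicator function of $\{|x|<R\}$. Along a subsequence, $\gamma_n$ converges weakly
to some $\gamma\in\Gamma_N$, $\chi_R(\gamma_n-\gamma)\chi_R\to0$ in $\mathfrak S_1$
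for every $R$, and $W_{\gamma_n}\to W_\gamma$ strongly on $L^2$.
\end{lemma}

\begin{proof}
The three bounds follow from \eqref{br1}, \eqref{br2} and Lemma \ref{lem:known}(i).
The convergence of $\gamma_n$ follows from weak-$*$ compactness in $\mathfrak S_1$
and the compactness of $\chi_R(1+|p|)^{-1/2}$. Let $f\in C_c^\infty$ be supported in
$\{|x|<R/2\}$. Only pairs with $|x-y|\ge R/2$ contribute to
$W_{\gamma_n-\chi_R\gamma_n\chi_R}f$, so its norm is at most $CN\|f\|/R$. The same
holds for $\gamma$. Hence $W_{\gamma_n}f\to W_\gamma f$, and the uniform bound on
$\|W_{\gamma_n}\|$ finishes the proof.
\end{proof}

We now describe the symmetries. With
$\Sigma_j=\operatorname{diag}(\sigma_j,\sigma_j)$, define
\begin{gather*}
J_3=(x\times p)_3+\tfrac12\Sigma_3,\qquad \mathsf Pu(x)=\beta u(-x),\\
\mathsf Tu=\Sigma_2\overline u,\qquad
\mathsf Cu(x)=\beta\,\overline{u(x_1,-x_2,x_3)} .
\end{gather*}
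The maps $\mathsf T$ and $\mathsf C$ are antiunitary, with $\mathsf T^2=-1$ and
$\mathsf C^2=1$. The operators $J_3$, $\mathsf P$, $\mathsf C$ commute with each
other. From now on we are in one of three cases. Each comes with a group $\G$ and a
real subspace $\X\subset Y^N$.
\begin{enumerate}[label=(\Alph*)]
\item $N\le56$. The group $\G$ is trivial and $\X=Y^N$.
\item $N\le109$. The group $\G$ is generated by $\mathsf T$, and $\X$ is defined by
$u_{k+N/2}=\mathsf Tu_k$ for $k\le N/2$. Statements involving $\X$ assume that $N$
is even.
\item $N\le118$ and $\mathfrak n=Z\delta_0$. The group $\G$ is generated by
$\mathsf P$, $\mathsf C$ and the rotations $e^{itJ_3}$. For given
$m_k\in\mathbb Z+\frac12$ and $s_k=\pm1$, the space $\X$ is defined by
$J_3u_k=m_ku_k$, $\mathsf Pu_k=s_ku_k$, $\mathsf Cu_k=u_k$.
\end{enumerate}
An operator is called \emph{invariant} if it commutes with $\G$. Each $U\in\G$
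commutes with $\beta$, $\al\cdot p$, $|p|$ and $\Phi$, and
$UW_\gamma U^{-1}=W_{U\gamma U^{-1}}$. Thus $F_\gamma$ is invariant whenever
$\gamma$ is. Invariant operators on $Y$ preserve $\X$, acting componentwise, and
$\gamma_{\bm u}=\sum_k|u_k\rangle\langle u_k|$ is invariant for $\bm u\in\X$.

Let $\gamma$ be invariant. In case (B) we have $\bm j_\gamma=0$, because $\mathsf T$
reverses the current. In case (C), $\rho_\gamma$ is even and the cylindrical
components of $\bm j_\gamma$ do not depend on the angle $\varphi$. The map
$\mathsf C$ reverses $\varphi$ and changes the sign of the radial and vertical
components. These components therefore vanish, and $\bm j_\gamma$ is azimuthal.

\section{Positivity of the Interaction and the Spectral Gap}

In this section we bound $W_\gamma$ from below and from above, and deduce a gap for
$F_\gamma$ that is uniform over all invariant $\gamma\in\Gamma_N$.

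\begin{proposition}\label{prop:pos}
For all $f,g\in Y$ one has $\ip{f\wedge g}{w\,f\wedge g}\ge0$. Consequently
$W_\gamma\ge0$ for every $\gamma\in\Gamma_N$.
\end{proposition}

\begin{proof}
By \eqref{br1} we may take $f,g\in C_c^\infty$. Let $\Pi_{e,s}=\{x:x\cdot e=s\}$ for
$e\in\mathbb S^2$ and $s\in\R$. For $H\in C_c(\R^6)$ and $b\in C(\mathbb S^2)$ we
have the Blaschke--Petkantschin formula
\[
\int_{\mathbb S^2}b(e)\int_\R\Big(\iint_{\Pi_{e,s}\times\Pi_{e,s}}H\Big)ds\,de
=\iint\frac{H(x,y)}{|x-y|}\Big(\int_{\mathbb S^2\cap(x-y)^\perp}b\Big)dx\,dy .
\]
To see it, write $y=x+tn$ in polar coordinates in the plane, and use that the
rotation invariant measure on orthonormal pairs $(e,n)$ is symmetric in $e$ and $n$.
The mean of $\delta_{ij}-e_ie_j$ over the circle $\mathbb S^2\cap z^\perp$ is
$M_{ij}(z)$. Hence, with $\Psi=f\wedge g$,
\begin{equation}\label{planes}
\ip\Psi{w\Psi}=\frac1{2\pi}\int_{\mathbb S^2}\int_\R
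\big\langle\Psi,(1-a_1\otimes a_1-a_2\otimes a_2)\Psi
\big\rangle_{L^2(\Pi_{e,s}\times\Pi_{e,s})}\,ds\,de .
\end{equation}
Here $a_1,a_2$ are the components of $\al$ in an orthonormal basis of $e^\perp$.

Fix a plane $\Pi$. By the Gram--Schmidt process, the restriction of $\Psi$ to
$\Pi\times\Pi$ is a multiple of $f'\wedge g'$, with $f',g'$ orthonormal in
$L^2(\Pi,\C^4)$. With scalar products taken on $\Pi$,
\[
\sum_{i=1}^2\ip{f'\wedge g'}{(a_i\otimes a_i)f'\wedge g'}
=\sum_{i=1}^2\Big(\ip{f'}{a_if'}\ip{g'}{a_ig'}-|\ip{f'}{a_ig'}|^2\Big).
\]
Since $\|t_1a_1+t_2a_2\|=|t|$ for $t\in\R^2$, the vectors $(\ip{f'}{a_if'})_i$ and
$(\ip{g'}{a_ig'})_i$ have length at most one. So the sum is at most one, and the
integrand in \eqref{planes} is nonnegative. The second assertion follows by
diagonalizing $\gamma$.
\end{proof}

\begin{lemma}\label{lem:L}
For $\gamma\in\Gamma_N$ and $g\in Y$ one has
$\ip g{L_\gamma g}\le\sqrt{5N/2}\,\ip g{|p|g}$.
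\end{lemma}

\begin{proof}
We have $\ip g{L_\gamma g}=\iint|x-y|^{-1}\tr_{\C^4}(\gamma(x,y)X)\,dx\,dy$, where
$X=\sum_{i,j}M_{ij}\alpha_jg(y)g(x)^*\alpha_i$. Choose an oriented frame in which
$M=\operatorname{diag}(\frac12,\frac12,1)$, and let $\xi_k=g^*\Sigma_kg$, so that
$|\xi|\le|g|^2$. The relations
$\alpha_i\alpha_j=\delta_{ij}+i\sum_k\epsilon_{ijk}\Sigma_k$ give
\[
\tr X^*X=\tfrac32|g(x)|^2|g(y)|^2+\xi_1(x)\xi_1(y)+\xi_2(x)\xi_2(y)
+\tfrac12\xi_3(x)\xi_3(y)\le\tfrac52|g(x)|^2|g(y)|^2 .
\]
Since $\|\gamma\|_{\mathfrak S_2}^2\le N$, the Cauchy--Schwarz inequality and Lemma
\ref{lem:known}(iii) yield
\[
\ip g{L_\gamma g}^2\le\frac{5N}2\iint\frac{|g(x)|^2|g(y)|^2}{|x-y|^2}\,dx\,dy
\le\frac{5N}2\,\frac{2\pi^2}{S^3}\,\ip g{|p|g}^2=\frac{5N}2\ip g{|p|g}^2 .\qedhere
\]
\end{proof}

The next lemma replaces Newton's theorem for densities that are only even. Its proof
uses a two-center weight whose square appears in the bipolar Hardy inequality of
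Cazacu and Zuazua \cite{CZ}.

\begin{lemma}\label{lem:even}
Let $\rho\ge0$ be even, with $q=\int\rho<\infty$. For $g\in\Lambda^-Y$,
\[
\Big\langle g,\Big(\rho*\frac1{|x|}-\frac q{|x|}\Big)g\Big\rangle
\le\frac{\pi+2}8\,q\,\ip g{|p|g}.
\]
\end{lemma}

\begin{proof}
Let $r_1\le r_2$ be the two numbers $|x\pm y|$. Then $|x|\le r_2\le r_1+2|y|$, so
$r_1+r_2-2|y|\le2r_1\le2r_1r_2/|x|$. Dividing by $r_1r_2$ gives
\[
\frac1{|x-y|}+\frac1{|x+y|}-\frac2{|x|}\le v_y(x):=\frac{2|y|}{|x-y|\,|x+y|}.
\]
As $\rho$ is even, $\rho*|x|^{-1}-q|x|^{-1}\le\frac12\int\rho(y)v_y\,dy$. Since
$2\Lambda^-|p|^{-1}=|p|^{-1}-(\al\cdot p)^{-1}$, the lemma follows once we show
\begin{equation}\label{twocenter}
\big\|v_y^{1/2}|p|^{-1}v_y^{1/2}\big\|\le\frac\pi2,\qquad
\big\|v_y^{1/2}(\al\cdot p)^{-1}v_y^{1/2}\big\|\le1 .
\end{equation}

After a translation, $v_y$ becomes $v(x)=|a|\,|x|^{-1}|x-a|^{-1}$ with $a\ne0$. The
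kernels of $|p|^{-1}$ and $(\al\cdot p)^{-1}$ are $(2\pi^2|x-z|^2)^{-1}$ and
$i\al\cdot(x-z)/(4\pi|x-z|^3)$. For $x^*=x/|x|^2$ and $\hat x=x/|x|$,
\[
|x^*-z^*|=\frac{|x-z|}{|x||z|},\qquad
\al\cdot(x^*-z^*)=-\frac{(\al\cdot\hat x)\,(\al\cdot(x-z))\,(\al\cdot\hat z)}{|x||z|},
\]
and $v_0(x):=|x-a^*|^{-1}$ satisfies $v_0(x^*)=|x|^2v(x)$. So the unitary map
$f\mapsto|x|^{-3}f(x^*)$ conjugates $v_0^{1/2}|p|^{-1}v_0^{1/2}$ to
$v^{1/2}|p|^{-1}v^{1/2}$. Likewise, $f\mapsto|x|^{-3}(\al\cdot\hat x)f(x^*)$
conjugates $v_0^{1/2}(\al\cdot p)^{-1}v_0^{1/2}$ to
$-v^{1/2}(\al\cdot p)^{-1}v^{1/2}$. Now \eqref{twocenter} follows from Lemma
\ref{lem:known}(i).
\end{proof}

\begin{lemma}\label{lem:A}
In case \textup{(C)}, for invariant $\gamma\in\Gamma_N$ and $g\in Y$,
\[
\int|A_\gamma|\,|g|^2\le\frac{3^{1/3}}4\,N\,\ip g{|p|g}.
\]
\end{lemma}

\begin{proof}
The current $\bm j_\gamma$ is a superposition of uniform currents on horizontal
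circles, with total variation $\|\bm j_\gamma\|_1\le\|\rho_\gamma\|_1\le N$. We have
$M_{ij}(z)/|z|=\delta_{ij}/|z|-\frac12\partial_i\partial_j|z|$, and the last term
integrates to zero against the tangent of a closed curve. So a circle of radius $r$
carrying a current of total variation one contributes a translate of
$\pm r^{-1}\mathcal A(\cdot/r)$, with $\mathcal A$ as in Lemma \ref{lem:ring}. Its
$L^3$ norm is independent of $r$. Hence $\|A_\gamma\|_3\le(3\pi^2/32)^{1/3}N$, and we
conclude by H\"older's inequality and Lemma \ref{lem:known}(iii).
\end{proof}

\begin{proposition}\label{prop:gap}
There are $\eta,\delta\in(0,1)$ such that the self-adjoint involution
$\Theta=(\Theta_0+\eta\beta)/\sqrt{1+\eta^2}$ satisfies
\begin{equation}\label{gap}
\Re\ip{\Theta u}{F_\gamma u}\ge\delta\|u\|_Y^2
\end{equation}
for all $u\in Y$ and all invariant $\gamma\in\Gamma_N$. For such $\gamma$, the map
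$F_\gamma:Y\to Y^*$ is an isomorphism, and its restriction to
$\{u\in Y:F_\gamma u\in L^2\}$ is self-adjoint.
\end{proposition}

\begin{proof}
Put $f=\Lambda^+u$ and $g=\Lambda^-u$. Then $\ip f{\beta f}=\ip g{\beta g}=0$ and
\[
\Re\ip{\Theta_0u}{F_\gamma u}=\ip f{F_\gamma f}-\ip g{F_\gamma g}
=\ip u{|p|u}+\alpha\ip f{(W_\gamma-\Phi)f}-\alpha\ip g{(W_\gamma-\Phi)g}.
\]
Proposition \ref{prop:pos} and Lemma \ref{lem:known}(ii) give
$\ip f{(W_\gamma-\Phi)f}\ge-\kappa Z\ip f{|p|f}$, and $\kappa Z<136.9$. Next,
$K_\gamma\ge0$, so $W_\gamma\le V_\gamma+|A_\gamma|+L_\gamma$. With Lemma
\ref{lem:L} this gives
\[
\ip g{(W_\gamma-\Phi)g}\le\big(bN+\sqrt{5N/2}\,\big)\ip g{|p|g},
\]
where $b$ depends on the case.
\begin{enumerate}[label=(\Alph*)]
\item Here $|A_\gamma|\le V_\gamma$, and Lemma \ref{lem:known}(ii) gives
$b=2\kappa$. For $N\le56$ the constant is below $123.62+11.84$.
\item Here $A_\gamma=0$, so $b=\kappa$. For $N\le109$ the constant is below
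$120.31+16.51$.
\item Lemmas \ref{lem:even} and \ref{lem:A}, with $\tr\gamma\le N\le Z$, give
$b=\frac{\pi+2}8+\frac{3^{1/3}}4<1.0033$. For $N\le118$ the constant is below
$118.39+17.18$.
\end{enumerate}
All three sums are less than $136.9$. Therefore
$\Re\ip{\Theta_0u}{F_\gamma u}\ge(1-136.9\,\alpha)\ip u{|p|u}$, with a positive
constant. Lemma \ref{lem:W} also gives
$\Re\ip{\beta u}{F_\gamma u}\ge\|u\|^2-C\ip u{|p|u}$. Adding a small multiple $\eta$
of this inequality to the previous one proves \eqref{gap}.

The Lax--Milgram theorem now shows that $F_\gamma:Y\to Y^*$ is an isomorphism. On
$L^2$ its inverse is bounded, symmetric and injective, which gives the last
assertion.
\end{proof}

\section{Existence and Multiplicity of Slater Determinant Solutions}

We first solve a finite-dimensional version of \eqref{DFB} with control of the Morse
index, and then pass to the limit.

Divide momentum space into the shells $(i-1)/n<|p|\le i/n$, $i\ge1$. Let $Y_n$ be the
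space of spinors with total angular momentum at most $n$ whose Fourier transform
vanishes for $|p|>n$ and is independent of $|p|$ on each shell. It is
finite-dimensional. The orthogonal projector $P_n$ onto $Y_n$ commutes with $\beta$,
$\Theta_0$ and $\G$, and $P_n\to1$ strongly in $L^2$, $Y$ and $H^1$. Let
$Y_n^\pm=\{u\in Y_n:\Theta u=\pm u\}$. These two spaces are exchanged by the
invariant unitary operator $\beta\Theta_0$. For invariant $\gamma\in\Gamma_N$,
\eqref{gap} implies
\begin{gather}
\pm\ip g{F_\gamma g}\ge\delta\|g\|_Y^2\qquad\text{for }g\in Y_n^\pm,\label{sign}\\
\delta\|u\|_Y^2\le\eps\ip u{\Theta u}\le|\eps|\,\|u\|^2
\qquad\text{if }u\in Y_n,\ P_nF_\gamma u=\eps u.\label{eig}
\end{gather}

Near the threshold $1$ we need a second positive subspace. Let $\omega_n(p)$ be the
mean of $|p|$ over the shell containing $p$. On $Y_n$ we have
$P_n\D=\omega_n\Theta_0+\beta$. Set
\[
S_n=\frac{\omega_n\Theta_0+\beta}{\sqrt{1+\omega_n^2}},\qquad
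E_n=\{v\in Y_n:S_nv=v\},\qquad Q_n=(S_n+\Theta)^{-1}(1+\Theta).
\]
The symbol of $(S_n+\Theta)^2$ is a scalar between $2$ and $4$, and
$S_n(S_n+\Theta)=(S_n+\Theta)\Theta$. It follows that $Y_n=E_n\oplus Y_n^-$, and that
$Q_n$ restricts to the projector onto $E_n$ along $Y_n^-$. The Fourier multipliers
$Q_n$ are invariant. They converge in operator norm on $Y$, since
$|\omega_n-|p||\le1/n$.

\begin{lemma}\label{lem:coercive}
There is a compact operator $\mathcal K\ge0$ on $L^2$, and for each $\tau>0$ a
constant $c_\tau>0$, such that
\[
\ip v{(F_\gamma-1+\tau)v}\ge c_\tau\|v\|_Y^2-\ip v{\mathcal Kv}
\qquad\text{for all }n,\ v\in E_n,\ \gamma\in\Gamma_N .
\]
\end{lemma}

\begin{proof}
Fix $\vartheta\in(\alpha\kappa Z,1)$ and write $v=v_<+v_>$ with
$v_<=\one_{\{|p|\le R\}}v$. For $|p|>R$ the symbol of $S_n-\Theta_0$ is $O(1/R)$, so
$\||p|^{1/2}\Lambda^-v_>\|\le CR^{-1}\||p|^{1/2}v_>\|$. For large fixed $R$, Lemma
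\ref{lem:known}(ii) and the triangle inequality therefore give
\[
\alpha\ip v{\Phi v}\le\vartheta\ip{v_>}{|p|v_>}+\ip v{\mathcal Kv},\qquad
\mathcal K=C\,\one_{\{|p|\le R\}}\Phi\,\one_{\{|p|\le R\}} .
\]
The operator $\mathcal K$ is compact. For large $R$ we also have
\[
\ip v{(\D-1)v}=\ip v{(\sqrt{1+\omega_n^2}-1)v}\ge\tfrac{1+\vartheta}2\ip{v_>}{|p|v_>}.
\]
Since $W_\gamma\ge0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:compact}
Along a sequence $n\to\infty$, let $\gamma_n\in\Gamma_N$ be invariant with
$\sup\tr|p|\gamma_n<\infty$. Let $u_n\in Y_n$ satisfy $\|u_n\|=1$ and
$P_nF_{\gamma_n}u_n=\eps_nu_n$, where $0<\eps_n\le1-\tau$ for some $\tau>0$. Then
$(u_n)$ has a subsequence that converges in $Y$.
\end{lemma}

\begin{proof}
By \eqref{eig} and Lemma \ref{lem:W} we may assume that $u_n\rightharpoonup u$ in
$Y$, that $\eps_n$ converges, and that $W_{\gamma_n}$ converges strongly. Then
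$(F_{\gamma_n}-\eps_n)P_nu$ converges in $Y^*$. Put $v_n=u_n-P_nu$, $v_n^+=Q_nv_n$
and $v_n^-=v_n-v_n^+$. Since $v_n^\pm\rightharpoonup0$ in $Y$, testing the equation
with $v_n^+-v_n^-$ gives
\begin{align*}
o(1)&=\Re\ip{v_n^+-v_n^-}{(F_{\gamma_n}-\eps_n)v_n}\\
&=\ip{v_n^+}{(F_{\gamma_n}-\eps_n)v_n^+}-\ip{v_n^-}{(F_{\gamma_n}-\eps_n)v_n^-}
\ge c_\tau\|v_n^+\|_Y^2+\delta\|v_n^-\|_Y^2-o(1),
\end{align*}
by Lemma \ref{lem:coercive} and \eqref{sign}. Thus $v_n\to0$ in $Y$.
\end{proof}

Our test functions are the dilations $\psi^R=R^{-3/2}\psi(\cdot/R)$ of elements of
$\mathcal T=\{\psi\in C_c^\infty(\R^3,\C^4):\beta\psi=\psi\}$.

\begin{lemma}\label{lem:test}
Let $\gamma\in\Gamma_N$ be invariant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi\in H^1$ and $\beta\psi=\psi$, then
$\|(F_\gamma-1)\psi\|\le C\|\nabla\psi\|$.
\item For $\tau\in(0,\delta]$ there is $t_\tau>0$, independent of $\gamma$ and $n$,
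with the following property. If $g\in Y_n^-$, $\beta\psi=\psi$,
$\|\nabla\psi\|\le t_\tau\|\psi\|$ and $(g,\psi)\ne(0,0)$, then
\[
\ip{g+\psi}{(F_\gamma+\tau|p|-1-\tau)(g+\psi)}<0 .
\]
\item For $\psi,\phi\in\mathcal T$ and $u,v\in Y$, as $R\to\infty$,
\begin{gather*}
R\ip{\psi^R}{(F_\gamma-1)\psi^R}\to\alpha(\tr\gamma-Z)\int\frac{|\psi|^2}{|x|},\\
R\,[u,v|\psi^R,\phi^R]\to0,\qquad
R\,[u,\phi^R|\psi^R,v]\to-\ip uv\int\frac{\phi^*\psi}{|x|}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(\D-1)\psi=\al\cdot p\,\psi$. The other terms are bounded by Hardy's
inequality and Lemma \ref{lem:W}.

(ii) By (i) and \eqref{sign}, the expression is at most
\[
-\|g\|^2-\tau\|g+\psi\|^2+C\|\nabla\psi\|(\|g\|+\|\psi\|),
\]
and $\|g\|^2+\tau\|g+\psi\|^2\ge\frac\tau3(\|g\|^2+\|\psi\|^2)$.

(iii) First, $\ip{\psi^R}{(\D-1)\psi^R}=0$. The remaining integrals are of two
kinds. Suppose that the two test functions are evaluated at different points. By the
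Hardy--Littlewood--Sobolev inequality, the integral is at most
$C\|f\psi^R\|_{6/5}\|f'\phi^R\|_{6/5}$ with $f,f'\in\{|u|,|v|,\sqrt{\rho_\gamma}\}$.
Here we used $|\gamma(x,y)|^2\le\rho_\gamma(x)\rho_\gamma(y)$. The quantity
$R^{1/2}\|f\psi^R\|_{6/5}$ is at most $\|f\|\,\|\psi\|_3$ and tends to zero when $f$
has compact support. So it tends to zero for every $f\in L^2$, and these integrals
are $o(1/R)$.

If the two test functions are evaluated at the same point, the Breit part vanishes,
because $\phi^*\alpha_i\psi=0$. After multiplication by $R$, the Coulomb part has
the form $\int((\phi^*\psi)*|x|^{-1})(y/R)\,d\nu(y)$, where $\nu$ is one of the
finite measures $\mathfrak n$, $\rho_\gamma$, $u^*v$. By dominated convergence it
tends to $\nu(\R^3)\int\phi^*\psi/|x|$.
\end{proof}

Let $\X_n=\X\cap Y_n^N$ and $\X_n^\pm=\X\cap(Y_n^\pm)^N$, and put $d_n=\dim\X_n^-$.
In the rest of this section dimensions are real. Given $\bm u\in\X_n$ and
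multipliers $\eps_k$, define the quadratic form
\begin{align*}
\Hs(\bm g)&=\sum_k\ip{g_k}{(F_{\gamma_{\bm u}}-\eps_k)g_k}+\mathcal B_{\bm u}(\bm g),\\
\mathcal B_{\bm u}(\bm g)&=\alpha\Re\sum_{k,l}\big([u_k,u_l|g_k,g_l]+[u_k,g_l|g_k,u_l]\big).
\end{align*}

\begin{proposition}\label{prop:morse}
Let $\ell\ge0$ be an integer. For all large $n$ there are an orthonormal family
$\bm u\in\X_n$ and numbers $\eps_k\ge\delta\|u_k\|_Y^2$ such that
$P_nF_{\gamma_{\bm u}}u_k=\eps_ku_k$ and
\begin{enumerate}[label=\textup{(\roman*)}]
\item every subspace of $\X_n$ on which $\Hs$ is negative definite has dimension at
most $d_n+4\ell+2N^2$;
\item $\Hs\le0$ on some subspace of $\X_n$ of dimension $d_n+4\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\M$ and $\M^+$ be the sets of projectors $\gamma_{\bm u}$ with $\bm u$
orthonormal in $\X_n$ and in $\X_n^+$, respectively. They are complex Grassmannians
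in case (A), quaternionic Grassmannians in case (B), and products of real
Grassmannians in case (C). In each case $\dim\M-\dim\M^+=d_n$, and
$m:=\dim\M^+\to\infty$ as $n\to\infty$. The Schubert cells form a basis of the
homology modulo $2$, so $H_{m-4\ell}(\M^+;\mathbb Z_2)\ne0$ once $m\ge4\ell$.
Consider the open set
\[
\mathcal U=\{\gamma\in\M:\ \ip\psi{\Theta\psi}>0
\text{ for all }\psi\in\operatorname{ran}\gamma\setminus\{0\}\}.
\]
Multiplying the $Y_n^-$-component of each vector of $\operatorname{ran}\gamma$ by
$t\in[0,1]$ defines a deformation retraction of $\mathcal U$ onto $\M^+$.

By Sard's theorem, $\mathcal E_B(\gamma)=\mathcal E(\gamma)+\tr B\gamma$ is a Morse
function on $\M$ for almost every invariant self-adjoint operator $B$ on $Y_n$. Take
such a $B$ with $\|B\|<\delta$. In the Hilbert--Schmidt metric, the ascending
gradient flow of $\mathcal E_B$ is
\[
\dot\gamma=(1-\gamma)H\gamma+\gamma H(1-\gamma),\qquad H(t)=P_nF_{\gamma(t)}P_n+B .
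\]
If $\dot\psi=H\psi$, then $\zeta=(1-\gamma)\psi$ solves
$\dot\zeta=(1-2\gamma)H\zeta$. So the range of $\gamma(t)$ is transported by the
linear equation $\dot\psi=H\psi$. Along any nonzero solution, \eqref{gap} gives
\[
\frac d{dt}\ip\psi{\Theta\psi}=2\Re\ip{\Theta\psi}{H\psi}>0 .
\]
Hence the flow maps the compact set $\overline{\mathcal U}$ into $\mathcal U$ for
$t>0$. In particular, $\partial\mathcal U$ contains no critical point. The
deformation arguments of Morse theory use only the forward flow, so the Morse
inequalities hold for $-\mathcal E_B$ on $\mathcal U$. They give a critical point in
$\mathcal U$ at which $-\mathcal E_B$ has index $m-4\ell$. At this point
$\mathcal E_B$ has index $d_n+4\ell$.

Letting $B\to0$, we obtain a critical point $\gamma\in\overline{\mathcal U}$ of
$\mathcal E|_\M$ with
\begin{equation}\label{index}
\text{index}\le d_n+4\ell\le\text{index}+\text{nullity}.
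\end{equation}
It commutes with the invariant operator $P_nF_\gamma P_n$. So $\gamma=\gamma_{\bm u}$
for an orthonormal family $\bm u\in\X_n$ of eigenvectors; in case (B),
$\eps_{k+N/2}=\eps_k$. Since $\ip{u_k}{\Theta u_k}\ge0$, \eqref{eig} gives
$\eps_k\ge\delta\|u_k\|_Y^2$.

The tangent vectors at $\gamma$ are $G+G^*$, where
$G=\sum_k|g_k\rangle\langle u_k|$, $\bm g\in\X_n$ and $\gamma g_k=0$. Such $\bm g$
form a subspace of $\X_n$ of codimension at most $2N^2$. Along the curve
\[
e^{t(G-G^*)}\gamma e^{-t(G-G^*)}=\gamma+t(G+G^*)+t^2(GG^*-G^*G)+O(t^3)
\]
the energy equals $\mathcal E(\gamma)+t^2\Hs(\bm g)+O(t^3)$. Thus \eqref{index} gives
(i) and (ii).
\end{proof}

\begin{lemma}\label{lem:B}
For each $\tau>0$ there is a constant $C_\tau$, independent of $n$ and $\ell$, with
the following property. For $\bm u$ as in Proposition \ref{prop:morse}, there is a
subspace $\X_{n,\tau}\subset\X_n$ of codimension at most $C_\tau$ on which
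\[
|\mathcal B_{\bm u}(\bm g)|\le\tau\sum_k\ip{g_k}{(|p|+\eps_k)g_k}.
\]
\end{lemma}

\begin{proof}
Each integrand in $\mathcal B_{\bm u}$ is bounded by $3|x-y|^{-1}$ times one of
\begin{gather*}
|u_k(x)||g_k(y)|\,|u_l(x)||g_l(y)|,\qquad
|u_k(x)||g_k(y)|\,|u_l(y)||g_l(x)|,\\
|u_k(x)||g_k(x)|\,|u_l(y)||g_l(y)| .
\end{gather*}
Against $|x-y|^{-1}$, the first two have integral at most
$I(u_k,g_k)^{1/2}I(u_l,g_l)^{1/2}$. So does the third: positive definiteness of the
Coulomb kernel reduces it to $k=l$, where it coincides with the second. Thus
$|\mathcal B_{\bm u}(\bm g)|\le C\sum_k\ip{g_k}{V_kg_k}$, with
$V_k=|u_k|^2*|x|^{-1}$.

We have $\|V_k\|_6\le C\|u_k\|\,\|u_k\|_3\le C\eps_k^{1/2}$ and
$\|(|p|+\eps_k)^{-1}\|_{L^6(dp)}=C\eps_k^{-1/2}$. We apply the Kato--Seiler--Simon
inequality $\|f(x)h(p)\|_{\mathfrak S_{12}}\le C\|f\|_{12}\|h\|_{12}$
\cite[Theorem 4.1]{Simon}. It shows that $V_k^{1/2}(|p|+\eps_k)^{-1/2}$ is bounded in
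$\mathfrak S_{12}$, uniformly in $\eps_k$. So at most $Ct^{-12}$ of its singular
values exceed $t$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1} and of the first part of Theorem \ref{thm:3}}]
Fix $\ell$. Let $\bm u^n$, $\eps_k^n$, $\Hs_n$ be given by Proposition
\ref{prop:morse}, and put $\gamma_n=\gamma_{\bm u^n}$.

For any $k$ and $r$, choose an $r$-dimensional space
$\mathcal R\subset\X\cap\mathcal T^N$ whose elements vanish except in the $k$-th
component and, in case (B), in its partner. In case (C) one can use the spinors
$f(|x|)Y_{L,m_k-1/2}(\hat x)(1,0,0,0)^T$, with real $f\in C_c^\infty(0,\infty)$ and a
spherical harmonic such that $(-1)^L=s_k$. Let
$\mathcal R_{R,n}=\{P_n\bm\psi^R:\bm\psi\in\mathcal R\}$. For fixed $R$ and large
$n$, this space has dimension $r$, and its elements satisfy
\begin{equation}\label{slow}
\beta\psi_l=\psi_l,\qquad\|\nabla\psi_l\|\le C_{\mathcal R}R^{-1}\|\psi_l\|.
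\end{equation}

\emph{Step 1: $\limsup_n\eps_k^n\le1$ for every $k$.}
Otherwise $\eps_k^n\ge1+4\tau$ along a subsequence, for some $\tau\in(0,\delta/2]$.
Then $(1-\tau)\eps_k^n\ge1+\tau$. On $\X_{n,\tau}$ we have
\[
\Hs_n(\bm f)\le\sum_l\ip{f_l}{(F_{\gamma_n}+\tau|p|-(1-\tau)\eps_l^n)f_l}.
\]
Take $R$ large and then $n$ large. By \eqref{sign}, \eqref{slow} and Lemma
\ref{lem:test}(ii), the sum $\X_n^-+\mathcal R_{R,n}$ is direct and the right side
is negative definite on it. So $\Hs_n$ is negative definite on a space of dimension
at least $d_n+r-C_\tau$. For $r>C_\tau+4\ell+2N^2$ this contradicts Proposition
\ref{prop:morse}(i).

Hence $\bm u^n$ is bounded in $Y^N$. We pass to a subsequence such that
$\bm u^n\rightharpoonup\bm u$ and $\eps_k^n\to\eps_k\in[\delta,1]$, and such that
Lemma \ref{lem:W} applies with $\gamma=\gamma_{\bm u}$.

\emph{Step 2: $\eps_k<1$ for every $k$.}
Suppose that $\eps_k=1$, and let $\bm\psi\in\mathcal R$. By Lemma \ref{lem:W} and
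the convergence $\bm u^n\to\bm u$ in $L^2_{\rm loc}$,
\[
\lim_{n\to\infty}\Hs_n(P_n\bm\psi^R)
=\sum_l\ip{\psi_l^R}{(F_\gamma-1)\psi_l^R}+\mathcal B_{\bm u}(\bm\psi^R).
\]
The Gram matrix $\mathsf G_{il}=\ip{u_i}{u_l}$ satisfies $0\le\mathsf G\le1$. Its
trace minus its least eigenvalue is therefore at most $N-1$. By Lemma
\ref{lem:test}(iii), $R$ times the right side tends, as $R\to\infty$, to
\[
\alpha\int\frac1{|x|}\Big((\tr\mathsf G-Z)\sum_l|\psi_l|^2
-\sum_{i,l}\mathsf G_{il}\,\psi_l^*\psi_i\Big)
\le\alpha(N-1-Z)\sum_l\int\frac{|\psi_l|^2}{|x|}.
\]
So there is $c>0$ such that $\Hs_n(\bm\psi)\le-cR^{-1}\|\bm\psi\|^2$ on
$\mathcal R_{R,n}$, for $R$ large and then $n$ large.

On $\mathcal N_n=\X_n^-\cap\X_{n,\delta/2}$ we have
$\Hs_n(\bm g)\le-\frac\delta2\|\bm g\|^2$, by \eqref{sign}. We bound the mixed terms
by Lemma \ref{lem:test}(i), \eqref{br2} and \eqref{slow}, taking $n$ so large that
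$|1-\eps_k^n|\le1/R$. For $\bm g\in\mathcal N_n$ and $\bm\psi\in\mathcal R_{R,n}$
this gives
\[
\Hs_n(\bm g+\bm\psi)\le-\frac\delta2\|\bm g\|^2
+\frac{C}R\|\bm g\|\,\|\bm\psi\|-\frac cR\|\bm\psi\|^2,
\]
with $c$ and $C$ independent of $R$ and $n$. For large $R$ the right side is
negative definite. So $\Hs_n$ is negative definite on a space of dimension at least
$d_n-C_{\delta/2}+r$. For large $r$ this again contradicts Proposition
\ref{prop:morse}(i).

Lemma \ref{lem:compact} now shows that $\bm u^n\to\bm u$ in $Y^N$. So $\bm u\in\X$
is orthonormal, and passing to the limit in
$P_nF_{\gamma_n}u_k^n=\eps_k^nu_k^n$ gives \eqref{DFB}. We call this solution
$(u_k^\ell,\eps_k^\ell)_k$.

\emph{Step 3: $\max_k\eps_k^\ell\to1$.}
Let $\tau>0$ and suppose that $\max_k\eps_k^\ell<1-\tau$. For large $n$, Lemmas
\ref{lem:coercive} and \ref{lem:B} give
\[
\Hs_n(\bm v)\ge\sum_k\Big(\frac{c_\tau}2\|v_k\|_Y^2-\ip{v_k}{\mathcal Kv_k}\Big)
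\qquad\text{for }\bm v\in\X_{n,c_\tau/2}\cap E_n^N .
\]
The space $\X_n\cap E_n^N$ has codimension $d_n$ in $\X_n$, and $\mathcal K$ is
compact. So $\Hs_n$ is positive definite on a subspace of $\X_n$ of codimension at
most $d_n+C_\tau'$, with $C'_\tau$ independent of $n$ and $\ell$. Proposition
\ref{prop:morse}(ii) forces $4\ell\le C'_\tau$. This proves \eqref{levels}.

Cases (A) and (B) give the first part of Theorem \ref{thm:3}, and case (C) gives
Theorem \ref{thm:1} with orbitals in $Y$. For $Z\le118$ we have
$\alpha Z<\sqrt3/2$, so $\D-\alpha Z/|x|$ is self-adjoint on $H^1$ (see
\cite{Sere,Thaller}). As $W_\gamma$ is bounded, the self-adjoint operator of
Proposition \ref{prop:gap} has domain $H^1$. Hence $u_k^\ell\in H^1$.
\end{proof}

\section{Solutions Obeying the Aufbau Principle}

In this section $N$ may be odd in case (B), and dimensions are complex. Let
$\mathcal S_n$ be the set of invariant $\gamma\in\Gamma_N$ with range in $Y_n$ and
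$\tr\gamma=N$. For large $n$ it is nonempty, convex and compact. Let $H_{n,\gamma}$
be the operator $P_nF_\gamma$ on $Y_n$.

\begin{lemma}\label{lem:fixed}
For large $n$ there are $\gamma_n\in\mathcal S_n$ and $\mu_n\ge\delta$ such that
$\mu_n$ is the $N$-th positive eigenvalue of $H_n:=H_{n,\gamma_n}$ and
\begin{equation}\label{aufbaun}
\one_{(0,\mu_n)}(H_n)\le\gamma_n\le\one_{(0,\mu_n]}(H_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\in\mathcal S_n$. By \eqref{sign} and \eqref{eig}, $H_{n,\gamma}$ has
exactly $\dim Y_n^+\ge N$ positive eigenvalues and no spectrum in
$(-\delta,\delta)$. Consider the set of all $\gamma'\in\mathcal S_n$ such that
$\gamma'\le\one_{(0,\infty)}(H_{n,\gamma})$ and $\tr H_{n,\gamma}\gamma'$ is the sum
of the first $N$ positive eigenvalues. This set is convex, and it contains a real
function of $H_{n,\gamma}$. Its graph is closed, because the gap makes
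$\one_{(0,\infty)}(H_{n,\gamma})$ continuous in $\gamma$. Kakutani's theorem gives a
fixed point $\gamma_n$, which satisfies \eqref{aufbaun} by the bathtub principle.
\end{proof}

\begin{lemma}\label{lem:limit}
Along a subsequence, $\mu_n\to\mu\in[\delta,1]$, the sequence $\tr|p|\gamma_n$ is
bounded, and $\gamma_n$ converges as in Lemma \ref{lem:W} to an invariant
$\gamma\in\Gamma_N$ with $\tr\gamma=N$. If $N<Z$, then $\mu<1$.
\end{lemma}

\begin{proof}
Fix an $N$-dimensional space $\mathcal R\subset\mathcal T$ and let
$\mathcal R_{R,n}=\{P_n\psi^R:\psi\in\mathcal R\}$. If $H_n-\lambda$ is negative
definite on a space of dimension $\dim Y_n^-+N$, then $\mu_n<\lambda$. Applying
Lemma \ref{lem:test}(ii) on $Y_n^-+\mathcal R_{R,n}$, we get $\limsup\mu_n\le1$. By
\eqref{eig} and \eqref{aufbaun}, $\tr|p|\gamma_n\le N\mu_n/\delta$. So we can extract
limits $\mu$ and $\gamma$.

If $\tr\gamma\ge Z$, then $\tr\gamma=N=Z$ and we are done. Suppose that
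$\tr\gamma<Z$. By Lemmas \ref{lem:W} and \ref{lem:test}(iii), there is $c>0$ such
that $\ip\psi{(H_n-1)\psi}\le-2cR^{-1}\|\psi\|^2$ on $\mathcal R_{R,n}$, for $R$
large and then $n$ large. For $g\in Y_n^-$, \eqref{sign} and Lemma
\ref{lem:test}(i) give
\[
\Big\langle g+\psi,\Big(H_n-1+\frac cR\Big)(g+\psi)\Big\rangle
\le-\delta\|g\|^2+\frac CR\|g\|\,\|\psi\|-\frac cR\|\psi\|^2 .
\]
This is negative definite for a large fixed $R$. Hence $\mu\le1-c/R<1$.

Lemma \ref{lem:compact} then applies to every sequence of normalized eigenvectors of
$H_n$ with eigenvalues in $(0,\mu_n]$. So these eigenvectors are uniformly tight in
$L^2$, and the densities $\rho_{\gamma_n}$ are tight. The local convergence in Lemma
\ref{lem:W} gives $\tr\gamma=N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2} and of the second part of Theorem \ref{thm:3}}]
We use case (C) for Theorem \ref{thm:2} and case (B) for Theorem \ref{thm:3}. It
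remains to pass to the limit in \eqref{aufbaun}. The operators $T_n=H_n^{-1}P_n$ are
self-adjoint on $L^2$, with $\|T_n\|\le1/\delta$. Let $f\in L^2$,
$u=F_\gamma^{-1}f$ and $e_n=T_nf-P_nu\in Y_n$. By \eqref{gap},
\[
\delta\|e_n\|_Y^2\le\Re\ip{\Theta e_n}{f-F_{\gamma_n}P_nu}.
\]
Since $F_{\gamma_n}P_nu\to f$ in $Y^*$, we find that $T_n\to F_\gamma^{-1}$
strongly. Hence $h(T_n)\to h(F_\gamma^{-1})$ strongly for every continuous $h$.

Fix $t\in(0,1/\mu)$, and let $h_1,h_2:\R\to[0,1]$ be continuous, with $h_1=0$ on
$(-\infty,\mu^{-1}+t]$ and $h_2=1$ on $[\mu^{-1}-t,\infty)$. For large $n$,
\eqref{aufbaun} gives $h_1(T_n)\le\gamma_n\le h_2(T_n)$. Therefore
$h_1(F_\gamma^{-1})\le\gamma\le h_2(F_\gamma^{-1})$. We now let $t\to0$, with
$h_1\to\one_{(1/\mu,\infty)}$ and $h_2\to\one_{[1/\mu,\infty)}$ pointwise, and obtain
\eqref{aufbau}.
\end{proof}

\appendix
\section{The vector potential of a circular current}

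This appendix contains the estimate used in Lemma \ref{lem:A}.

\begin{lemma}\label{lem:ring}
Let $y(\varphi)=(\cos\varphi,\sin\varphi,0)$ and
$\mathcal A(x)=\frac1{2\pi}\int_0^{2\pi}|x-y(\varphi)|^{-1}y'(\varphi)\,d\varphi$.
Then
\[
\int_{\R^3}|\mathcal A|^3\,dx\le\frac{3\pi^2}{32}.
\]
\end{lemma}

\begin{proof}
We use oblate spheroidal coordinates $a\ge1$, $0\le b\le1$, defined by
$x_1^2+x_2^2=a^2b^2$ and $x_3^2=(a^2-1)(1-b^2)$. For functions of $(a,b)$ the volume
element is
\[
dx=\frac{4\pi\,ab\,(a^2-b^2)}{\sqrt{(a^2-1)(1-b^2)}}\,da\,db .
\]
If $x_2=0$ and $x_1\ge0$, then $|x-y(\varphi)|=|a-be^{i\varphi}|$. We expand
$(a-be^{\pm i\varphi})^{-1/2}$ in binomial series. With $q=b^2/a^2$, this gives
\[
|\mathcal A|=\frac1{2\pi}\int_0^{2\pi}\frac{\cos\varphi\,d\varphi}{|a-be^{i\varphi}|}
=\frac b{2a^2}\,{}_2F_1\big(\tfrac12,\tfrac32;2;q\big).
\]
By Euler's integral formula, ${}_2F_1(s,\frac32;2;q)$ is the mean of $(1-qt)^{-s}$
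for the probability measure $\frac2\pi\sqrt{t/(1-t)}\,dt$ on $(0,1)$. Jensen's
inequality, Euler's transformation and Gauss's summation formula yield
\[
{}_2F_1\big(\tfrac12,\tfrac32;2;q\big)^3\le{}_2F_1\big(\tfrac32,\tfrac32;2;q\big)
=\frac{{}_2F_1(\frac12,\frac12;2;q)}{1-q}\le\frac4{\pi(1-q)} .
\]
Therefore
\[
\int|\mathcal A|^3\,dx\le2\int_1^\infty\frac{da}{a^3\sqrt{a^2-1}}
\int_0^1\frac{b^4\,db}{\sqrt{1-b^2}}=2\cdot\frac\pi4\cdot\frac{3\pi}{16}
=\frac{3\pi^2}{32}.\qedhere
\]
\end{proof}

\end{document}
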